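# The image of the Borel map for arbitrary Denjoy–Carleman classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition for a sequence to be the jet of a function in a Beurling or Carleman class. It holds for every log-convex weight whose class contains the analytic functions, quasianalytic or not. Kiro's description required an analytic, slowly varying weight and, near the quasianalyticity threshold, a splitting of the jet. We also extend the Beurling–Kiro moment summation theorems and Kiro's duality to slowly varying weights with no smoothness or concavity. In this generality, Beurling's description by entire functions holds exactly when $L(\rho e^{L(\rho)})=O(L(\rho))$, which is strictly stronger than $L(\rho)=O(\log\rho)$.

## 1. Introduction

### 1.1. The problem

Throughout, $I$ is an open interval containing $0$, and $J$ denotes a compact interval with $0$ in its interior. The *jet* of $f$ is $(f^{(n)}(0))_{n\ge0}$. Given $0<\mu_1\le\mu_2\le\cdots$, put
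$$M_n=\mu_1\cdots\mu_n,\qquad T_n=\sum_{k\ge n}\frac1{\mu_k},\qquad \|f\|_{J,A}=\sup_{n\ge0}\frac{A^n}{M_n}\sup_J|f^{(n)}|.$$
The *Beurling class* on $I$ consists of the $f\in C^\infty(I)$ with $\|f\|_{J,A}<\infty$ for all $J\subset I$ and all $A>0$. For the *Carleman class*, each $J$ requires only some $A>0$. The classes are quasianalytic exactly when $T_1=\infty$.

We assume only that the class contains the real-analytic functions. That is, $(M_n/n!)^{1/n}$ tends to infinity in the Beurling case, and is bounded away from zero in the Carleman case.

Kiro [K1] writes $C_0(L;I)$ and $C(L;I)$ for the Beurling and Carleman classes defined by $(nL(n))^n$, where $L\ge1$ is nondecreasing and unbounded. All these classes are included, because passing to the largest log-convex minorant does not change them [RS, Theorem 2.15].

The problem, which goes back to Borel, Hadamard and de la Vallée Poussin, is to describe the jets of a class.

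### 1.2. Previously known results

For quasianalytic classes, Carleman [Ca] gave a criterion through the minima of a sequence of variational problems, and a linear reconstruction method. See also Bang [Bg] and Badalyan [Bd]. For non-quasianalytic classes, it is known which weighted sequence spaces are *contained* in the set of jets [Cs, Eh, Pe, SV, NRS1, NRS2].

The best explicit descriptions of the whole set that I know are Kiro's [K1]. They extend Beurling's theorem [Be] for $L=\log$. Kiro assumes that $L$ is slowly varying and analytic in a sector, that $\log L(e^t)$ is eventually concave, and that its higher derivatives satisfy further conditions. He divides the Taylor coefficients by $L(n+1)^{n+1}$ and obtains the following.

1. If $L$ has at most logarithmic growth, this transform maps $C_0(L;I)$ onto a space of entire functions defined by growth conditions. Its inverse is a moment summation method. For larger $L$ there are two inclusions (his Theorems 1 and 2).
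2. The jets of a non-quasianalytic class correspond, by a coefficient multiplier, to those of a dual quasianalytic class (Theorems 4 and 5).
3. If $L(\rho)\lesssim\exp(\log^a\rho)$ with $a<1/2$, the image is a sum $A^++A^-$ of two spaces of entire functions (Theorem 6). This is his only complete description for weights such as $\log\rho\,(\log\log\rho)^\beta$ with $\beta>0$. To apply it, one must find a splitting of the given sequence.

The sequel [K2] treats one-sided intervals and non-homogeneous classes, again with regular analytic moment functions.

### 1.3. A criterion for all weights

A *chain* is a monotone real sequence $\mathbf x=(x_1,x_2,\dots)$ that is eventually zero. It is an *$A$-chain* if $|x_k-x_{k+1}|\le A/\mu_k$ for all $k$. Put $V_0=1$ and
$$V_n(\mathbf x)=\int_0^{x_n}ds_n\int_{s_n}^{x_{n-1}}ds_{n-1}\cdots\int_{s_2}^{x_1}ds_1,\qquad \Phi_c(\mathbf x)=\sum_{n\ge0}c_nV_n(\mathbf x).$$
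Thus $V_1=x_1$ and $V_2=x_1x_2-x_2^2/2$. The polynomials $V_n$ do not depend on the class, and the sum defining $\Phi_c$ is finite. For a nonnegative chain, $V_n$ is the volume of $\{0\le s_n\le\dots\le s_1:\ s_k\le x_k\}$.

**Theorem 1.** *A complex sequence $c$ is the jet of a function in the Beurling class on $I$ if and only if*
$$\sup\{|\Phi_c(\mathbf x)|:\ \mathbf x\text{ is an }A\text{-chain},\ x_1\in J\}<\infty \tag{1}$$
*for every $J\subset I$ and every $A>0$. It is the jet of a function in the Carleman class if and only if, for every $J\subset I$, (1) holds for some $A>0$.*

*In the quasianalytic case the function satisfies, locally uniformly on $I$ as $N\to\infty$,*
$$f(x)=\Phi_c(\mathbf x^N)+O(2^{-N}),\qquad x^N_k=\operatorname{sgn}(x)\Big(|x|-\frac1N\sum_{N\le j<k}\frac1{\mu_j}\Big)_+ . \tag{2}$$

Neither moderate growth nor stability under differentiation is assumed. The non-quasianalytic case rests on the next theorem: for the purpose of finding jets, the $n$-th derivative matters only within distance about $T_n$ of the origin.

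**Theorem 2.** *There is an absolute constant $C_*$ with the following property. Let $T_1<\infty$ and $A,K>0$. Suppose that, for every sufficiently large $n$, the function $g$ is $C^n$ on $[-AT_n,AT_n]$ and satisfies $|g^{(n)}|\le KA^{-n}M_n$ there. Then some $f\in C^\infty(\mathbb R)$ with $\|f\|_{\mathbb R,A/C_*}<\infty$ has the same jet as $g$.*

As an example of the use of (1), we determine the nonnegative jets. Compare the necessary condition for regular weights in [K1, §4.4].

**Corollary.** *Let $T_1<\infty$ and $v_n=V_n(T_1,\dots,T_n)$. If $(|c_n|v_n)^{1/n}$ tends to zero, then $c$ is a Beurling jet. If it is bounded, then $c$ is a Carleman jet. When all $c_n\ge0$, these conditions are also necessary.*

### 1.4. Moment summation and duality without regularity

A *slow weight* is any nondecreasing unbounded $L:[0,\infty)\to[1,\infty)$ with $L(2\rho)/L(\rho)\to1$. For such $L$ we take $\mu_k=kL(k)$. Then $M_n^{1/n}\asymp nL(n)$, so the classes are $C_0(L;I)$ and $C(L;I)$.

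Let $\mathcal A(L;I)$ consist of the entire functions $F$ such that, for every $J\subset I$ and $Y>0$,
$$|F(u+iv)|\le C_{J,Y}\,e^N\qquad(N\ge1,\ \ u\in L(N)J,\ \ |v|\le Y). \tag{3}$$
This is the space of Beurling and Kiro, in the form with majorant $\exp L^{-1}$ given in [K1, §3.1].

Given $a_k\ge0$ with $ka_k\to0$ and $\sum a_k=\infty$, put
$$\gamma(s)=\prod_{k\ge1}\frac{e^{a_ks}}{1+a_ks},\qquad X=\exp\sum_{k\ge1}a_k(1-E_k),$$
where the $E_k$ are independent exponential random variables of mean one. Then $\gamma(n)=\mathbb EX^n$. The singular and regular transforms are
$$\mathcal Sf(z)=\sum_{n\ge0}\frac{f^{(n)}(0)}{n!\,\gamma(n)}z^n,\qquad \mathcal RF(x)=\mathbb E\,F(xX).$$

In the next theorem we take $a_1=\log L(2)$ and
$$a_k=2^{-j}\log\frac{L(2^{j+1})}{L(2^j)}\qquad(2^j\le k<2^{j+1},\ j\ge1).$$
This gives $\gamma(n)^{1/n}\sim L(n)$, so $\gamma(n)$ takes the place of Kiro's $L(n+1)^{n+1}$.

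**Theorem 3.** *Let $L$ be any slow weight.*

*(a) $\mathcal R$ maps $\mathcal A(L;I)$ into $C_0(L;I)$, and $\mathcal{SR}F=F$.*

*(b) Suppose that $\log(L(2\rho)/L(\rho))=O(1/\ell(\rho))$ for a slow weight $\ell$. For $f\in C_0(L;I)$, the entire function $\mathcal Sf$ satisfies (3) under the additional restriction $|u|\le Y\ell(N)$.*

*(c) If $L(2\rho)-L(\rho)=O(1)$, then $\mathcal S:C_0(L;I)\to\mathcal A(L;I)$ is a bijection with inverse $\mathcal R$.*

*(d) The following are equivalent.*

- *(i) $L(\rho e^{L(\rho)})=O(L(\rho))$.*
- *(ii) There is a slow weight $L_1\asymp L$ with $L_1(2\rho)-L_1(\rho)=O(1)$.*
- *(iii) There are a slow weight $L_1\asymp L$ and complex numbers $\beta_n$ such that $f\mapsto\sum\beta_nf^{(n)}(0)z^n/n!$ maps $C_0(L;I)$ onto $\mathcal A(L_1;I)$.*

Parts (a) and (b) are the counterparts of Kiro's Theorems 1 and 2.

The conditions in (d) imply $L(\rho)=O(\log\rho)$, but they can fail for arbitrarily slowly growing weights. To see this, take $L(e^t)=\lambda(t)$, where $\lambda$ alternates between very long constant stretches and rising stretches. On a rising stretch that starts at the value $\lambda_0$, let $\lambda'=\sqrt\lambda$ for a time $\lambda_0$. Then $\lambda'/\lambda\to0$, while $\lambda$ rises to at least $\lambda_0^2/4$. So $L$ is a slow weight violating (i).

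**Theorem 4.** *Let $L$ be any non-quasianalytic slow weight. Put*
$$\widetilde L(n)=L(n)T_n\sim L(n)\int_n^\infty\frac{du}{uL(u)},\qquad a_k=\log\frac{T_k}{T_{k+1}}.$$
*The classes defined by $\widetilde L$ are quasianalytic, and $\gamma(n)^{1/n}\asymp L(n)/\widetilde L(n)$. The map $(c_n)\mapsto(c_n/\gamma(n))$ is a bijection*

- *from the jets of $C_0(L;I)$ onto the jets of $C_0(\widetilde L;\mathbb R)$;*
- *from the jets of $C(L;I)$ onto the jets of $\bigcup_{\delta>0}C(\widetilde L;(-\delta,\delta))$.*

Here $\widetilde L$ need not be monotone. We do not treat Kiro's half-plane classes $C_0^\pm$, since Theorem 1 needs no splitting.

**Sources of the methods.** Iterated integrals along chains of points go back to Gontcharoff and, in quasianalyticity, to Bang. The $V_n$ and their expansion (5) below are those of Pitman and Stanley [PS]. The products $\gamma$ come from Hirschman and Widder [HW]. The use of Chebyshev expansions and dilations in §§5–7 follows [K1].

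The letter $C$ denotes constants independent of the running indices.

## 2. Two lemmas on chains

Replacing $\mathbf x$ by $-\mathbf x$ amounts to replacing $c_n$ by $(-1)^nc_n$. So in this section all chains are nonnegative. Put $t_k=x_k-x_{k+1}$ and define
$$g_n(y)=c_n+\int_0^{\min(y,x_{n+1})}g_{n+1}(s)\,ds\qquad(y\ge0). \tag{4}$$
This is a downward recursion, since $g_n=c_n$ for large $n$. Iterating it gives $g_0(x_1)=\Phi_c(\mathbf x)$. It also shows that $g_n(y)$ depends on the chain only through the numbers $\min(x_k,y)$.

For $0\le j\le n$ let
$$D_{j,n}=\{s\in\mathbb R^j:\ x_{n+1}<s_j\le\dots\le s_1,\ \ s_k\le x_k\},\qquad |D_{0,n}|=1.$$
Let $\alpha_k$ be the number of coordinates lying in $(x_{k+1},x_k]$. The condition $s_{k+1}\le x_{k+1}$ says that $\alpha_1+\dots+\alpha_k\le k$. Hence
$$|D_{j,n}|=\sum_\alpha\frac{t_1^{\alpha_1}\cdots t_n^{\alpha_n}}{\alpha_1!\cdots\alpha_n!}, \tag{5}$$
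summed over $\alpha\in\mathbb Z_{\ge0}^n$ with $|\alpha|=j$ and $\alpha_1+\dots+\alpha_k\le k$ for all $k$.

**Lemma 5.** *Let $f\in C^\infty(J)$ have jet $c$. Let $N\ge1$, and let $\mathbf x$ be an $A$-chain with $x_1=\dots=x_N\in J$. Then*
$$|f(x_1)-\Phi_c(\mathbf x)|\le2^{2-N}\|f\|_{J,6A}.$$

*Proof.* The errors $e_n=f^{(n)}-g_n$ satisfy
$$e_n(y)=\int_0^{\min(y,x_{n+1})}e_{n+1}(s)\,ds+\mathbf 1_{y>x_{n+1}}\big(f^{(n)}(y)-f^{(n)}(x_{n+1})\big).$$
Iterate this identity. Since $D_{n,n}$ is empty for $1\le n<N$, we obtain
$$f(x_1)-\Phi_c(\mathbf x)=\sum_{n\ge N}\int_{D_{n,n}}\big(f^{(n)}(s_n)-f^{(n)}(x_{n+1})\big)\,ds.$$
Write a monomial of (5) with $j=n$ as $t_{k_1}\cdots t_{k_n}$, where $k_1\le\dots\le k_n$. The constraints give $k_r\ge r$, so the monomial is at most $A^n/M_n$. Since $\sum_\alpha1/\alpha!\le e^n$, we have $|D_{n,n}|\le(eA)^n/M_n$. The error is therefore at most $2\|f\|_{J,6A}\sum_{n\ge N}(e/6)^n$. ∎

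**Lemma 6.** *Let $b,\eta,A>0$. Suppose that $|\Phi_c|\le K$ on all $A$-chains with $0\le x_1\le b+\eta$, and that $K'=\sup_j j!(A/\eta)^j/M_j$ is finite. Then every nonnegative $A$-chain, whatever its first term, satisfies*
$$|g_n(y)|\le KK'(6/A)^nM_n\qquad(0\le y\le b,\ n\ge0).$$

*Proof.* Since $g_n$ is constant beyond $x_{n+1}$, we may assume $y\le x_{n+1}$. For $n=0$, apply the hypothesis to the chain $(\min(x_k,y))_k$.

For $n\ge1$, let $h_k=\min(A/\mu_k,\eta/n)$. Given $\tau\in\prod_{k\le n}[0,h_k]$, define
$$x^\tau_k=y+\tau_k+\dots+\tau_n\quad(k\le n),\qquad x_k^\tau=\min(x_k,y)\quad(k>n).$$
This is an $A$-chain with $x_1^\tau\le b+\eta$ and $x^\tau_{n+1}=y$. It has the same values $g_j(y)$ as $\mathbf x$. Iterating (4) for this chain, with the integrals started at $y$, gives
$$\Phi_c(\mathbf x^\tau)=\sum_{j=0}^ng_j(y)\,|D_{j,n}(\mathbf x^\tau)|.$$

By (5), this is a polynomial in $\tau$ of total degree at most $n$, and its coefficient of $\tau_1\cdots\tau_n$ is $g_n(y)$. Every other monomial omits a variable. So the alternating sum over the $2^n$ vertices of the box equals $h_1\cdots h_n\,g_n(y)$, and
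$$|g_n(y)|\le2^nK\,\frac{M_n}{A^n}\prod_{k\le n}\max\Big(1,\frac{An}{\eta\mu_k}\Big).$$
The last product equals $(An/\eta)^j/M_j$ for some $j$. It is therefore at most $K'n^j/j!\le K'e^n$. ∎

## 3. Proof of Theorem 2

In this section $T_1<\infty$. We first construct mollifiers with small support and many vanishing moments.

**Lemma 7.** *There is an absolute constant $C_1\ge1$ such that, for all $\kappa>0$ and $n\ge1$, some $\varphi_n\in C_c^\infty(\mathbb R)$ has the following properties.*

*(a) It is supported in $[-r_n,r_n]$, where $r_n=\frac4\kappa\big(\frac n{\mu_n}+2T_{n+1}\big)$.*

*(b) For $p\ge0$, $\ \|\varphi_n^{(p)}\|_1\le C_1(C_1\kappa)^p\prod_{k\le p}\max(\mu_k,\mu_n)$.*

*(c) For $1\le j\le n$, $\ \varphi_n-\delta_0$ is the $j$-th distributional derivative of a compactly supported function of $L^1$ norm at most $(C_1/(\kappa\mu_n))^j$.*

*Proof.* Let $s(\xi)=(\sin\xi/\xi)^2$ and consider the binomial tail
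$$u_q=\sum_{j=q}^{2q}\binom{2q}js^j(1-s)^{2q-j}\qquad(q\ge1).$$
It is the Fourier transform of a function supported in $[-4q,4q]$. Since $0\le s\le\min(1,\xi^{-2})$ and $1-s\le\xi^2$, we have
$$0\le u_q\le\min(1,2/|\xi|)^{2q},\qquad 1-u_q\le(2|\xi|)^{2q}.$$

Define
$$U(\xi)=\prod_{l\ge0}u_{2^ln}\Big(\frac{\xi}{\kappa\mu_{2^ln}}\Big),\qquad \widehat\varphi_n(\xi)=\int_{1/e}^1U(t\xi)\,\frac{dt}t .$$
The product converges locally uniformly and in $L^1$. Also $\sum_l2^ln/\mu_{2^ln}\le n/\mu_n+2T_{n+1}$. This proves (a).

List the numbers $\mu_{2^ln}$ in order, each repeated $2^{l+1}n$ times. The first entry is $\mu_n$. The $(k+1)$-st entry is at most $\max(\mu_k,\mu_n)$, because each block $l\ge1$ is preceded by at least $2^ln$ entries. Put
$$\Lambda=2e\kappa\mu_n,\qquad Q_p=(2e\kappa)^p\prod_{k\le p}\max(\mu_k,\mu_n).$$
For $1/e\le t\le1$, $p\ge0$ and $0\le j\le2n$ we then have
$$U(t\xi)\le\frac{Q_p}{|\xi|^p}\min\Big(1,\frac\Lambda{|\xi|}\Big),\qquad 1-U(t\xi)\le\Big(\frac{8e|\xi|}\Lambda\Big)^j. \tag{6}$$
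For the second bound, put $w=2|\xi|/(\kappa\mu_n)$. The bound is trivial if $w\ge1/2$. Otherwise $1-U(t\xi)\le\sum_lw^{2^{l+1}n}\le(2w)^{2n}$.

We have $\xi\widehat\varphi_n'(\xi)=U(\xi)-U(\xi/e)$. So the first majorant in (6) bounds $\widehat\varphi_n$, the second bounds $1-\widehat\varphi_n$, and both bound $|\xi\widehat\varphi_n'|$.

We use the following standard consequence of Cauchy–Schwarz and Plancherel. If a Lipschitz function $\sigma$ satisfies
$$|\sigma|\le K\min(1,\Lambda/|\xi|),\qquad|\sigma'|\le K\min(1/\Lambda,1/|\xi|),$$
then its inverse Fourier transform has $L^1$ norm at most $C(\Lambda^{-1/2}\|\sigma\|_2+\Lambda^{1/2}\|\sigma'\|_2)\le4CK$, with $C$ absolute.

For $\sigma=\xi^p\widehat\varphi_n$ the hypotheses hold with $K=8e(p+1)Q_p$. If $p\ge1$, use the first bound in (6) with exponents $p$ and $p-1$, together with $Q_{p-1}\le Q_p/\Lambda$. If $p=0$, use also the second bound with $j=1$. This proves (b).

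For $\sigma=\xi^{-j}(\widehat\varphi_n-1)$ the hypotheses hold with $K=8e(j+1)(8e/\Lambda)^j$, by the second bound with exponents $j-1$, $j$ and $j+1$. The resulting integrable primitive of $\varphi_n-\delta_0$ is a polynomial on each ray outside $[-r_n,r_n]$, so it vanishes there. This proves (c). ∎

*Proof of Theorem 2.* Replacing $\mu_k$ by $\mu_k/A$ and $g$ by $g/K$, we may assume $A=K=1$. Let the hypothesis hold for $n\ge n_0\ge1$, and take $\kappa=\max(2C_1,16e)$.

Let $G_n$ equal $g$ on $[-T_n,T_n]$, and continue it on each side by its Taylor polynomial of degree $n-1$ at the endpoint. Both $G_n^{(n)}$ and $G_{n+1}^{(n)}$ are essentially bounded by $M_n$ on $\mathbb R$. Since $G_{n+1}-G_n$ vanishes on $[-T_{n+1},T_{n+1}]$,
$$|G_{n+1}(x)-G_n(x)|\le2M_n(|x|-T_{n+1})_+^n/n!.$$
Put $R_n=T_{n+1}+8n/(\kappa\mu_{n+1})$, so that $R_n>r_{n+1}$. Let $H_n=(G_{n+1}-G_n)\mathbf 1_{[-R_n,R_n]}$. Then
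$$\|H_n\|_\infty\le2^{1-n}M_n\mu_{n+1}^{-n}.$$

Fix $R>r_{n_0}$ and define
$$f=\varphi_{n_0}*(G_{n_0}\mathbf 1_{[-R,R]})+\sum_{n\ge n_0}\Big[(\varphi_{n+1}-\varphi_n)*G_n+\varphi_{n+1}*H_n\Big]. \tag{7}$$
We estimate the $p$-th derivative of each term, uniformly on $\mathbb R$.

- The first term contributes $O((C_1\kappa)^pM_p)$, by Lemma 7(b).
- If $n\le p$, put $n$ derivatives on $G_n$. Since $\prod_{k\le p-n}\max(\mu_k,\mu_{n+1})\le M_p/M_n$, the term $(\varphi_{n+1}-\varphi_n)*G_n$ contributes at most $2C_1(C_1\kappa)^{p-n}M_p$.
- If $n>p$, use Lemma 7(c) with $j=n-p$. The same term contributes at most $2(2\mu_n)^{p-n}M_n\le2^{1+p-n}M_p$.
- For all $n$ and $p$ we have $M_n\mu_{n+1}^{-n}\prod_{k\le p}\max(\mu_k,\mu_{n+1})\le M_p$. So $\varphi_{n+1}*H_n$ contributes at most $2^{1-n}C_1(C_1\kappa)^pM_p$.

Thus (7) converges uniformly with all derivatives, and $\|f\|_{\mathbb R,1/C_*}<\infty$ for $C_*=C_1\kappa$.

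Near $0$ the indicator functions have no effect on any given term of (7). The partial sum over $n<N$ therefore telescopes to $\varphi_N*G_N$ in a neighbourhood of $0$. For $N>p$, Lemma 7(c) gives
$$|(\varphi_N*G_N)^{(p)}(0)-g^{(p)}(0)|\le2^{p-N}M_p .$$
Letting $N\to\infty$ shows that $f$ and $g$ have the same jet. ∎

For Beurling classes we also need a standard Mittag-Leffler argument.

**Lemma 8.** *Let $T_1<\infty$. Suppose that for each $A$ the sequence $c$ is the jet of a function with $\|\cdot\|_{\mathbb R,A}<\infty$. Then one function works for all $A$.*

*Proof.* Let $f_j$ correspond to $A=2^j$. The function $h=f_{j+1}-f_j$ has zero jet. So $h_\pm=h\mathbf 1_{\pm x>0}$ are smooth, with $\|h_\pm\|_{\mathbb R,2^j}<\infty$.

By non-quasianalyticity, the Beurling class on $\mathbb R$ contains a function $\psi\ge0$ of integral one supported in $[1,2]$. Put $\psi_\epsilon(x)=|\epsilon|^{-1}\psi(x/\epsilon)$. For $\epsilon>0$, the function $h_+*\psi_\epsilon+h_-*\psi_{-\epsilon}$ vanishes near $0$ and has all norms $\|\cdot\|_{\mathbb R,A}$ finite. As $\epsilon\to0$, it stays bounded in $\|\cdot\|_{\mathbb R,2^j}$, and each of its derivatives converges uniformly to that of $h$. Hence it converges to $h$ in $\|\cdot\|_{\mathbb R,2^{j-1}}$.

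Choose such a function $w_j$ within $2^{-j}$ of $h$ in this norm. Then
$$f=f_k-\sum_{j<k}w_j+\sum_{j\ge k}(f_{j+1}-f_j-w_j)$$
is independent of $k\ge1$, has jet $c$, and satisfies $\|f\|_{\mathbb R,2^{k-1}}<\infty$ for every $k$. ∎

## 4. Proof of Theorem 1 and the Corollary

The necessity of (1) is Lemma 5 with $N=1$. If $T_1=\infty$, then $\mathbf x^N$ is a $(1/N)$-chain whose first $N$ terms equal $x$. So Lemma 5 also gives (2).

For sufficiency, fix $J=[-b',b]\subset I$ and $\eta>0$ with $J+[-\eta,\eta]\subset I$. Take $A$ such that (1) holds for this larger interval. In the Beurling case $A$ is arbitrary, and the constant $K'$ of Lemma 6 is finite by our standing assumption. In the Carleman case, decrease $A$ until $K'$ is finite.

Apply Lemma 6 to the chains $x_k=A\sum_{j=k}^m1/\mu_j$, for $m=1,2,\dots$. For each $n$, the corresponding functions $g_n$ are uniformly bounded on $[0,b]$. By (4), they are uniformly Lipschitz. A diagonal subsequence converges uniformly to functions, again called $g_n$, with
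$$g_n(y)=c_n+\int_0^{\min(y,AT_{n+1})}g_{n+1}(s)\,ds,\qquad|g_n|\le KK'(6/A)^nM_n.$$
Thus $g_0^{(n)}=g_n$ on $[0,\min(b,AT_n)]$. Repeat the construction to the left of $0$. We obtain a function $g$ on $J$ with jet $c$ such that, for each $n\ge1$,
$$g\in C^n\quad\text{and}\quad|g^{(n)}|\le KK'(6/A)^nM_n\qquad\text{on }J\cap[-AT_n,AT_n]. \tag{8}$$

If $T_1=\infty$, then (8) gives $\|g\|_{J,A/6}<\infty$. By quasianalyticity, the functions obtained for different $J$ and $A$ agree. Together they define the required function on $I$.

If $T_1<\infty$, then $[-AT_n,AT_n]\subset J$ for large $n$. Theorem 2, applied with $A/6$, gives $f$ with jet $c$ and $\|f\|_{\mathbb R,A/(6C_*)}<\infty$. This settles the Carleman case, and Lemma 8 settles the Beurling case. ∎

*Proof of the Corollary.* Cutoff functions show that the set of jets does not depend on $I$, so take $I=\mathbb R$. Every $A$-chain has $|x_k|\le AT_k$, and the volume $V_n$ is monotone and homogeneous. Hence
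$$|\Phi_c(\mathbf x)|\le\sum_n|c_n|A^nv_n.$$
If $c_n\ge0$, the chains $x_k=A\sum_{j=k}^m1/\mu_j$ approach this bound as $m\to\infty$. Now apply Theorem 1. For necessity in the Carleman case, first decrease $A$ so that $AT_1\in J$. ∎

## 5. Estimates for the multipliers

Let $a_k\ge0$, $ka_k\to0$ and $\sum a_k=\infty$. Put
$$B_N=e^{a_1+\dots+a_N},\qquad\Pi(r)=\prod_k(1+a_k^2r^2).$$
The sequence $B_N$ is nondecreasing, unbounded and slowly varying. Comparison with the product for $\sinh$ gives $\log\Pi(r)=o(r)$.

We use Potter's bound [BGT, Theorem 1.5.6]: a positive slowly varying sequence $\ell$ satisfies $\ell(k)/\ell(n)\le C\max(k/n,n/k)^{1/4}$. If $a_k=O(1/(k\ell(k)))$, it follows that for each fixed $t$,
$$\log\Pi(tN\ell(N))\le\sum_{k\le N}\log\big(1+Ct^2(N/k)^{5/2}\big)+Ct^2\sum_{k>N}(N/k)^{3/2}\le C_tN. \tag{9}$$

**Moments.** The series defining $\log X$ converges almost surely, because $\sum a_k^2<\infty$. For $s\ge0$, the $s$-th moments of the exponentiated partial sums increase to $\gamma(s)$. The same fact for $2s$ gives uniform integrability, so $\mathbb EX^s=\gamma(s)$. Moreover
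$$|\log\gamma(n)-n\log B_n|\le\sum_{k\le n}\sqrt{na_k}+\sum_{k>n}(na_k)^2=o(n).$$
Hence $\gamma(n)^{1/n}\sim B_n$.

For $q>1$ define the random integer $\mathcal N=\min\{N\ge1:X\le qB_N\}$. For every fixed $p\ge1$ and all large $N$,
$$\mathbb P(\mathcal N>N)\le\gamma(pN)(qB_N)^{-pN}\le q^{-pN/2}.$$
Thus $\mathbb Ee^{2\mathcal N}<\infty$, and Cauchy–Schwarz gives
$$\mathbb E\big[X^ne^{\mathcal N}\big]\le C\gamma(2n)^{1/2}\le C(2B_n)^n. \tag{10}$$

The next lemma takes the place of the saddle-point analysis in [K1].

**Lemma 9.** *Let $P$ be a polynomial, $z\in\mathbb C$, $N\ge1$ and $\zeta=z/B_N$. Suppose that $|P^{(j)}|\le H\tau^j$ on the segment $[0,\zeta]$ for all $j\ge0$. Then*
$$|\mathcal SP(z)|\le C\,2^NH\,\Pi(e^2\tau|\zeta|),$$
*where $C$ depends only on $(a_k)$.*

*Proof.* Let $\theta=z\,d/dz$. On polynomials, $\mathcal S=\prod_k(1+a_k\theta)e^{-a_k\theta}$, and $e^{-a\theta}P(z)=P(e^{-a}z)$. Using $(1+w)e^{-w}=1-w^2\int_0^1te^{-tw}dt$, we get
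$$\mathcal SP(z)=\Big[\prod_{k\le N}(1+a_k\theta)\prod_{k>N}(1-a_k^2\theta^2W_k)\,P\Big](\zeta),\qquad W_k=\int_0^1te^{-ta_k\theta}\,dt.$$
The operators $W_k$ commute with $\theta$ and do not increase the supremum norm on $[0,\zeta]$.

We have $\theta^p=\sum_jS(p,j)z^j(d/dz)^j$, where $S(p,j)\ge0$ are the Stirling numbers of the second kind. Let $Z$ be a Poisson variable of mean $r=\tau|\zeta|$. On the segment,
$$|\theta^pP|\le H\sum_jS(p,j)r^j=H\,\mathbb EZ^p.$$
Expanding the products therefore gives
$$|\mathcal SP(z)|\le H\,\mathbb E\prod_{k\le N}(1+a_kZ)\prod_{k>N}(1+a_k^2Z^2)\le2^NH\,\mathbb E\,\Pi(Z).$$
For $p>e^2r$ we have $\mathbb P(Z=p)\le e^{-p}$. So $\mathbb E\,\Pi(Z)\le\Pi(e^2r)+\sum_pe^{-p}\Pi(p)$, and the last series converges. ∎

**Chebyshev expansions.** Let $L$ be a slow weight and $\nu(d)=\min\{N\ge1:NL(N)\ge d\}$. Note that $\nu(d)\ge c\sqrt d$ for some $c>0$. Let $P_d$ be the Chebyshev polynomials of an interval $J'$, with supremum norm one there, and expand $f=\sum b_dP_d$.

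By Jackson's theorem [Ch, Chapter 4], for $n<d$ the uniform distance from $f$ to the polynomials of degree less than $d$ is at most $(C|J'|/d)^n\sup_{J'}|f^{(n)}|$, with $C$ absolute. The coefficient $|b_d|$ is at most twice this distance. Take $n=\nu(d)-1$, for which $M_n\le d^n$. We obtain
$$|b_d|\le2\|f\|_{J',A}\,(C|J'|/A)^{\nu(d)-1}. \tag{11}$$

Let $J\subset\operatorname{int}J'$. In a vertical strip slightly wider than $J$, the formula $\cos(d\arccos w)$ gives $|P_d(w)|\le e^{Cd|\operatorname{Im}w|}$. Apply Cauchy's estimate with radius $\eta j/d$, where $1\le j\le d$ and $\eta$ is small and fixed. This gives
$$|P_d^{(j)}(w)|\le(Cd)^je^{Cd|\operatorname{Im}w|}\qquad(\operatorname{Re}w\in J,\ j\ge0).$$
In particular, if $\|f\|_{J',A}<\infty$ for a large $A$, the expansion can be differentiated termwise near $0$. Lemma 9 now yields
$$|\mathcal SP_d(z)|\le C\,2^N\exp\Big(\frac{Cd\,|\operatorname{Im}z|}{B_N}\Big)\,\Pi\Big(\frac{Cd\,|z|}{B_N}\Big)\qquad(\operatorname{Re}z\in B_NJ). \tag{12}$$

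## 6. Proof of Theorem 3

Here $ka_k\to0$ and $B_{2^j-1}=L(2^j)$ for $j\ge1$. Hence $B_N\sim L(N)$.

**(a)** Let $F\in\mathcal A(L;I)$. Fix $J\subset I$, and choose $q>1$ with $q^2J\subset I$. For each $Y$ and all large $N$,
$$qB_NJ+[-Y,Y]\subset L(N)\,q^2J.$$
For $x\in J$ we have $xX\in qB_{\mathcal N}J$. So (3) and Cauchy's estimate give $|F^{(n)}(xX)|\le C_Yn!\,Y^{-n}e^{\mathcal N}$. By (10) we may differentiate under the expectation, and
$$\sup_J|(\mathcal RF)^{(n)}|\le C_Yn!\,(2B_n/Y)^n.$$
Since $Y$ is arbitrary, $\mathcal RF\in C_0(L;I)$. Its jet is $(\gamma(n)F^{(n)}(0))$, so $\mathcal{SR}F=F$.

**(b)** The function $\mathcal Sf$ is entire because $\gamma(n)^{1/n}\sim L(n)$. The hypothesis gives $a_k=O(1/(k\ell(k)))$.

Fix $J$ and $Y$. Expand $f$ on an interval $J'\subset I$ containing $J$ in its interior. Let $N$ be large, and let $z=u+iv$ lie in the rectangle
$$u\in L(N)J,\qquad|u|\le Y\ell(N),\qquad|v|\le Y.$$
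For each $d$, put $N'=\max(N,\nu(d))$. Then $d/B_{N'}\le CN'$ and $|z|\le2Y\ell(N')$. Apply (12) with $N'$ and a slightly enlarged $J$, and use (9). We get
$$|\mathcal SP_d(z)|\le e^{KN'}\le e^{KN}e^{K\nu(d)},$$
with $K$ independent of $d$, $N$ and $z$.

By (11) with large $A$, the series $\sum b_d\mathcal SP_d$ converges uniformly on the rectangle and is $O(e^{KN})$ there. It has the same Taylor series as $\mathcal Sf$, so it equals $\mathcal Sf$.

Finally, apply this bound with a slightly larger $J$, with $2Y$, and with $\lceil N/K\rceil$ in place of $N$, where $K$ is the constant for the enlarged data. By slow variation, the new rectangle contains the old one for large $N$. This replaces $e^{KN}$ by $Ce^N$.

**(c)** Take $\ell=L$ in (b). This gives $\mathcal Sf\in\mathcal A(L;I)$. Since $L(\rho)=O(\log\rho)$, the class is quasianalytic. By (a), $\mathcal{RS}f$ belongs to the class and has the same jet as $f$, so it equals $f$.

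**(d)** If $L(\rho e^{\epsilon L(\rho)})=O(L(\rho))$ for one $\epsilon>0$, then this holds for every $\epsilon>0$. Indeed, with $\rho_1=\rho e^{\epsilon L(\rho)}$ we have $\rho e^{2\epsilon L(\rho)}\le\rho_1e^{\epsilon L(\rho_1)}$. In particular, (i) is invariant under $\asymp$.

*(i)⇒(ii).* Put $L_1(\rho)=\inf_{\sigma\ge1}\{L(\sigma)+\log^+(\rho/\sigma)\}$. This function is nondecreasing, is at most $L$ on $[1,\infty)$, and satisfies $L_1(2\rho)-L_1(\rho)\le\log2$.

Given $\sigma\ge1$, let $s=L(\sigma)+\log^+(\rho/\sigma)$. Let $\sigma'$ be the first of $\sigma,2\sigma,4\sigma,\dots$ with $L(\sigma')\ge s$. Then $L(\sigma')\le Cs$ and $\rho\le\sigma'e^{L(\sigma')}$. So (i) gives $L(\rho)\le Cs$. Thus $L_1\asymp L$, and $L_1$ is a slow weight.

*(ii)⇒(iii).* Apply (c) to $L_1$, noting that $C_0(L_1;I)=C_0(L;I)$.

*(iii)⇒(i).* We may assume $L_1=L$. Call the map $\mathcal T$, and put $h(w)=\sum\beta_nw^n/n!$. We compare lower and upper bounds for this entire function.

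First, $\liminf|\beta_n|^{1/n}L(n)>0$. Otherwise, choose increasing $n_j$ with $|\beta_{n_j}|^{1/n_j}L(n_j)\le j^{-2}$. The entire function $\sum_je^{-n_j}e^{in_jz/j}$ is bounded in horizontal strips, so it belongs to $\mathcal A(L;I)$. Its $n_j$-th Taylor coefficient has modulus at least $(ej)^{-n_j}$, since all summands contribute with the same argument. For a function $\mathcal Tf$, that coefficient is eventually at most $j^{-2n_j}$. This contradicts surjectivity.

By Cauchy's estimate, there is therefore a constant $C_2$ such that, for large $n$,
$$\max_{|w|=r}\log|h(w)|\ge n,\qquad r=C_2\,nL(n). \tag{13}$$

Next, fix $[-b,b]\subset I$. By the Banach–Steinhaus theorem on the Fréchet space $C_0(L;I)$, the functionals $f\mapsto\mathcal Tf(z)$ are continuous. By (3) and the same theorem, there are $J'$, $A$ and $C$ with
$$|\mathcal Tf(z)|\le Ce^N\|f\|_{J',A}\qquad(|\operatorname{Re}z|\le bL(N),\ |\operatorname{Im}z|\le b).$$
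Take $f(x)=e^{i\xi x}$ with $\xi$ real, so that $\mathcal Tf(z)=h(i\xi z)$. For $k\le m$ we have $L(m)/L(k)\le Cm/k$. Hence, for every $m\ge1$,
$$\log\|f\|_{J',A}=\sum_k\log^+\frac{A|\xi|}{kL(k)}\le Cm+\frac{A|\xi|}{L(m)}.$$
Choose first $|z|=b$ with $N=1$, and then $z=bL(N)$ with $m=N$. For all $m,N\ge1$ we obtain
$$\log|h(w)|\le C\Big(m+\frac{|w|}{L(m)}\Big)\quad(w\in\mathbb C),\qquad\log|h(iy)|\le C\Big(N+\frac{|y|}{L(N)^2}\Big)\quad(y\in\mathbb R).$$

Let $R=mL(m)\ge r$. In the right half-disc of radius $R$, the harmonic function $\operatorname{Re}(w\log(R/w))$ is nonnegative and equals $\pi|y|/2$ at $w=iy$. The harmonic measure of the semicircle at $w$ is at most $C|w|/R$. The maximum principle, applied in both half-discs, gives
$$\max_{|w|=r}\log|h(w)|\le C\Big(N+\frac{r\,(2+\log(R/r))}{L(N)^2}+\frac r{L(m)}\Big).$$

Take $N=\lceil\epsilon n\rceil$ and $m=\lceil ne^{\epsilon L(n)}\rceil$. As $n\to\infty$, we have $L(N)\sim L(n)$, and eventually $0\le\log(R/r)\le2\epsilon L(n)+C$. Comparison with (13) yields
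$$1\le C\Big(\epsilon+o(1)+\frac{L(n)}{L(m)}\Big),$$
with $C$ independent of $\epsilon$. For small $\epsilon$ this gives $L(ne^{\epsilon L(n)})=O(L(n))$, and (i) follows. ∎

## 7. Proof of Theorem 4

For each integer $p\ge2$,
$$\widetilde L(n)\ge\sum_{n\le k\le pn}\frac{L(n)}{kL(k)}\longrightarrow\log p.$$
So $\widetilde L(n)\to\infty$ and $a_k\sim1/(k\widetilde L(k))$. Section 5 therefore applies, with
$$B_N=T_1/T_{N+1}\asymp L(N)/\widetilde L(N).$$
In particular, $T_N$ and $\widetilde L(N)$ are slowly varying.

The sequence $\widetilde\mu_k=k\widetilde L(k)$ satisfies $\widetilde\mu_{k+1}\ge(1+1/k)(\widetilde\mu_k-1)$, so it is eventually increasing. Also $\sum1/\widetilde\mu_k=\infty$, because $\sum a_k=\infty$. Hence the classes defined by $\widetilde L$ are quasianalytic.

Below, $C$, $C_3$, $K$, $A_1$ and $A_2$ depend only on $L$. The constant $C'$ may also depend on the function.

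**Claim 1.** *There are $A_1$ and $C_3$ such that, if $\|f\|_{[-1,1],A_1}<\infty$, then $(f^{(n)}(0)/\gamma(n))$ is the jet of a function $g$ with $|g^{(n)}|\le C'(C_3n\widetilde L(n))^n$ on $[-1,1]$.*

Expand $f=\sum b_dP_d$ on $[-1,1]$, and put $g=\sum b_d\mathcal SP_d$. Fix $N_0$ such that $B_N\ge4$ and $\widetilde L(N)\ge1$ for $N\ge N_0$.

Given $n$ and $d$, let $N=\max(n,\nu(d),N_0)$. Then $d/B_N\le CN\widetilde L(N)$. By (12) with $J=[-\frac12,\frac12]$ and (9) with $\ell=\widetilde L$, we have $|\mathcal SP_d|\le e^{KN}$ within distance $1/\widetilde L(N)$ of $[-1,1]$. Potter's bound gives
$$\widetilde L(N)^n\le(C\widetilde L(n)N/n)^n\le(C\widetilde L(n))^ne^N.$$
By Cauchy's estimate, on $[-1,1]$,
$$|(\mathcal SP_d)^{(n)}|\le n!\,\widetilde L(N)^ne^{KN}\le C(C_3n\widetilde L(n))^ne^{(K+1)\nu(d)}.$$
By (11), we can choose $A_1$ so that $|b_d|\le C'e^{-(K+2)\nu(d)}$. Summing over $d$ proves the claim.

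**Claim 2.** *There is $A_2>0$ such that, if $|g^{(n)}|\le C'(n\widetilde L(n))^n$ on $[-1,1]$ for all $n$, then $(\gamma(n)g^{(n)}(0))$ is the jet of a function $f$ with $\|f\|_{\mathbb R,A_2}<\infty$.*

Take Ehrenpreis cutoffs $\chi_N\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$, with $|\chi_N^{(j)}|\le(CN)^j$ for $0\le j\le N$ [Hö, §1.4]. Define $\mathcal N$ as in §5 with $q=2$, and put
$$G(x)=\mathbb E\,(\chi_{\mathcal N}\,g)(xX).$$

Let $n\ge1$, $|x|\le1/(4B_n)$ and $0\le j\le n$. If $\mathcal N\le n$, then $|xX|\le\frac12$ and the cutoff has no effect. If $\mathcal N>n$, use Leibniz's rule and the bound $k\widetilde L(k)\le Cn\widetilde L(n)$ for $k\le n$. In both cases
$$|(\chi_{\mathcal N}g)^{(j)}(xX)|\le C'\big(C\mathcal N+Cn\widetilde L(n)\big)^j\le C'(Cn\widetilde L(n))^je^{\mathcal N}.$$
By (10), $G$ is $C^n$ for $|x|\le1/(4B_n)$, and there
$$|G^{(n)}|\le C'(Cn\widetilde L(n)B_n)^n\le C'C^nM_n.$$
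Also $G^{(n)}(0)=\gamma(n)g^{(n)}(0)$. Since $1/B_n\asymp T_n$, Theorem 2 applies to $G$ with a small $A$ depending only on $L$. This proves the claim.

**Conclusion.** The multiplier is injective and commutes with dilations.

In the Carleman case, apply Claim 1 to $f(tx)$ and Claim 2 to $g(tx)$, with $t$ small, and then undo the dilation.

Now let $f\in C_0(L;I)$. After multiplying by a cutoff, we may assume $f\in C_0(L;\mathbb R)$. Claim 1 applies to $f(tx)$ for every $t>0$. Undoing the dilation gives a function on $[-t,t]$ with jet $(f^{(n)}(0)/\gamma(n))$ and derivatives $O((C_3n\widetilde L(n)/t)^n)$. By quasianalyticity these functions agree, and they define an element of $C_0(\widetilde L;\mathbb R)$.

Conversely, let $g\in C_0(\widetilde L;\mathbb R)$. Claim 2 applies to $g(tx)$ for every $t>0$. Undoing the dilation gives a function with jet $(\gamma(n)g^{(n)}(0))$ and $\|\cdot\|_{\mathbb R,tA_2}<\infty$. Lemma 8 then gives a function in $C_0(L;\mathbb R)$ with this jet. ∎
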